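\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HG}{\operatorname{HG}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title{On prescribing homology gradients over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An amenable covering of a finite CW-complex has, in each degree, a homology gradient $\beta_0$ over $\Q$ and a homology gradient $\beta_p$ over every $\F_p$. Grabowski and Schick showed that any single one of these numbers, in characteristic other than $2$, can be prescribed, and that infinitely many of them can be distinct. We determine exactly which families occur: the only constraints are $\beta_p\ge\beta_0\ge0$ and $\sum_p(\beta_p-\beta_0)\log p<\infty$. Every such family occurs in every positive degree, with a solvable deck transformation group. We also construct a universal covering whose second gradient is irrational over every field and determines the characteristic of the field.
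\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Atiyah \cite{At} asked whether $l^2$-Betti numbers can be irrational. Austin \cite{Au} proved that they can. Grabowski \cite{Gr} and Pichot, Schick and \.Zuk \cite{PSZ} then showed that every non-negative real number is an $l^2$-Betti number of a normal covering of a finite CW-complex.

By L\"uck's theorem \cite{Lu}, $l^2$-Betti numbers measure the growth of rational homology in towers of finite covers. When the deck transformation group of a covering $\sigma$ is amenable, one can use F{\o}lner sets in place of finite covers and any field $\kk$ in place of $\Q$. The resulting number $\HG_i(\sigma;\kk)$ is the \emph{$i$-th $\kk$-homology gradient}. We recall its definition in Section~\ref{sec-def}.

Grabowski and Schick \cite{GS} studied Atiyah's question for these invariants. They proved that for a field $\kk$ with $\chr(\kk)\neq2$ the number $\HG_3(\sigma;\kk)$ can be any non-negative real \cite[Theorem 1.1]{GS}. They also found a universal covering with an irrational third gradient, and another whose third gradient takes infinitely many values as $\kk$ varies \cite[Theorems 1.3 and 1.4]{GS}. They report that the counterparts in characteristic $2$ appear in the thesis of J.~Neumann. Further irrational examples over the lamplighter group are due to Ara and Claramunt \cite{AC2}. Avramidi, Okun and Schreve \cite{AOS} showed that homology growth depends on the field even for aspherical complexes.

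This leaves the question of which functions $\kk\mapsto\HG_i(\sigma;\kk)$ are possible. Our main result answers it. The letter $p$ always denotes a prime.

\begin{theorem}\label{thm-main}
Let $i\ge1$, and let $\beta_0,\beta_2,\beta_3,\beta_5,\ldots$ be real numbers indexed by $0$ and the primes. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a normal covering $\sigma$ of a finite connected CW-complex, with amenable deck transformation group, such that $\HG_i(\sigma;\kk)=\beta_{\chr(\kk)}$ for every field $\kk$.
\item There is such a covering with a solvable deck transformation group.
\item We have $\beta_p\ge\beta_0\ge0$ for all $p$, and
\begin{equation}\label{eq-sum}
\sum_p(\beta_p-\beta_0)\log p<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i),wide]
\item The implication (a)$\Rightarrow$(c) follows from the well-known exponential bound on torsion in homology (compare Gabber's lemma in \cite{So}). What is new is that this bound is the only obstruction.
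\item Constant families give \cite[Theorem 1.1]{GS}, now in all positive degrees and for all fields at once.
\item Every set of primes occurs as $\{p\colon\beta_p\ne\beta_0\}$. Moreover, the estimate $\beta_p-\beta_0=o(1/\log p)$ is optimal. Given positive $\varepsilon_p\to0$, there is a covering with $\beta_p-\beta_0=\varepsilon_p/\log p$ for infinitely many $p$.
\end{enumerate}
\end{remarks}

Only countably many families can come from universal coverings. For these we obtain one example which has both of the properties found in \cite[Theorems 1.3 and 1.4]{GS}, one degree lower. Put
$$
\kappa:=\sum_{n=0}^\infty 2^{-(2^n+2n+1)}.
$$
The binary expansion of $\kappa$ is not eventually periodic, so $\kappa$ is irrational.

\begin{theorem}\label{thm-univ}
There is a finite CW-complex with elementary amenable fundamental group whose universal covering $\sigma$ satisfies
$$
\HG_2(\sigma;\kk)=
\begin{cases}
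\kappa&\text{if }\chr(\kk)=0,\\
\kappa+\dfrac1{2^p-1}&\text{if }\chr(\kk)=p.
\end{cases}
$$
\end{theorem}

\begin{remarks}
\begin{enumerate}[(i),wide]
\item The existence of an irrational example in degree two was anticipated in \cite[Remarks 1.5(iii)]{GS}.
\item Unlike the groups in \cite[Theorems 1.3 and 1.4]{GS}, ours are not residually finite. We do not know whether Theorem~\ref{thm-main} holds for residually finite groups. We also leave open the question from \cite{GS} whether a finitely presented group can have an irrational first gradient.
\end{enumerate}
\end{remarks}

Section~\ref{sec-mot} describes the ideas and Section~\ref{sec-def} collects the preliminaries. The main technical result is Theorem~\ref{thm-tool}. The two theorems above are proved in Section~\ref{sec-app}, and two elementary computations are postponed to Section~\ref{sec-comp}.

\section{Motivation}\label{sec-mot}

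This section is informal, and the proofs do not depend on it.

The examples in \cite{Gr,GS} are matrices over a group $\Gamma\ltimes A$, where $A$ is a direct sum of groups of order two. After the Fourier transform, such a matrix describes a machine which runs on a random sequence of bits. Suppose that the machine returns to its starting position, and that the weights along its paths add up to an integer $F$ which depends on the bits. Then the kernel gradient over $\kk$ is the probability that $F$ vanishes in $\kk$. So, up to scaling, we want $F=0$ with probability $\beta_0$ and $F=p$ with probability $\beta_p-\beta_0$. There are two difficulties.

The first is the prime $2$. A bit is read with the idempotent $\frac12(1+a)$, where $a$ is an involution, and after clearing denominators we lose control of $\beta_2$. We therefore use infinite dihedral groups in place of groups of order two. For the generating involutions $a,b$ of such a group, the element
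$$
(1+a)(2+a+b)^{-1}
$$
makes sense in every characteristic, and it is an idempotent of rank $\frac12$.

The second difficulty is that \eqref{eq-sum} leaves no room for waste. The machine must produce a prime $p$ in about $\log p$ steps. It cannot expect to find $p$ written on its tape, because that happens with probability about $1/p$. So the digits of $p$ have to be stored in the group, and they have to be retrieved at bounded average cost per digit, although all the available memory is filled with random bits.

For this we use two functions $\psi,\chi$ on $\{0,1\}^\Z$ such that almost everywhere
$$
\psi(d)-\psi(dt)+\chi(dc)-\chi(d)=1,
$$
where $t$ is the shift and $c$ flips one bit. Integrable functions cannot satisfy this identity. Ours come from the doubling strategy for coin tossing, and a machine can evaluate them in finite expected time. We give each digit its own tape, and we let a single group element shift (or flip) exactly those tapes whose digit is $1$. The left-hand side then reproduces the digit, whatever the tape contains.

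Several other ingredients have earlier sources. Machines in group rings come from \cite{Gr}, and arbitrary sets are encoded in groups, with a similar aim, in \cite{Au,Gr,PSZ}. Storing a function in one element of an unrestricted wreath product goes back to \cite{NN}. Rational closures and return times are used for the lamplighter group in \cite{AC1,AC2}.

\section{Definitions and preliminaries}\label{sec-def}

\subsection{Ranks and gradients}

Let $\Lambda$ be a countable amenable group. Fix a F{\o}lner sequence $\Phi_n$, so that $|g\Phi_n\smallsetminus\Phi_n|=o(|\Phi_n|)$ for every $g\in\Lambda$. An $m\times m'$ matrix $T$ over $\Z[\Lambda]$ acts on $\kk[\Lambda]^{m'}$ by left multiplication. Let $T_{\Phi_n}\colon\kk[\Phi_n]^{m'}\to\kk[\Phi_n]^m$ be its compression, and put
$$
\rk_\kk T:=\lim_{n\to\infty}\frac{\operatorname{rank}T_{\Phi_n}}{|\Phi_n|},
\qquad
\dim_{\kk[\Lambda]}\ker T:=m'-\rk_\kk T .
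$$
The limit exists, is independent of the F{\o}lner sequence, and does not change when $\Lambda$ is replaced by a countable amenable group containing it \cite[Section 3 and Lemma 3.5]{GS}.

Let $\sigma\colon\widetilde S\to S$ be a normal covering of a finite CW-complex, with deck transformation group $\Lambda$ acting on the right. Choose a finite subcomplex $S_0\subset\widetilde S$ which contains a lift of every cell. Then
$$
\HG_i(\sigma;\kk):=\lim_{n\to\infty}\frac{\dim_\kk H_i(S_0\Phi_n;\kk)}{|\Phi_n|}.
$$
Apart from $o(|\Phi_n|)$ cells, the complex $S_0\Phi_n$ consists of the $\Phi_n$-translates of one lift of each cell. So if $S$ has $c_i$ cells of dimension $i$, and $\partial_j$ are the boundary matrices of $\widetilde S$, then
\begin{equation}\label{eq-hg}
\HG_i(\sigma;\kk)=c_i-\rk_\kk\partial_i-\rk_\kk\partial_{i+1}.
\end{equation}
All these numbers depend only on $\chr(\kk)$. From now on $\kk$ is a prime field.

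\begin{proposition}\label{prop-top}
Let $\Lambda$ be finitely generated and amenable, let $T$ be a square matrix over $\Z[\Lambda]$, and let $i\ge1$. There is a normal covering $\sigma$ of a finite connected CW-complex, with deck transformation group $\Lambda\times\Z$, such that $\HG_i(\sigma;\kk)=\dim_{\kk[\Lambda]}\ker T$ for all $\kk$. If $\Lambda$ is finitely presented and $i\ge2$, then $\sigma$ can be chosen universal.
\end{proposition}

\begin{proof}
Take a finite connected complex $Y$ with a surjection $\pi_1(Y)\to\Lambda$, which we choose bijective if $\Lambda$ is finitely presented. The induced $(\Lambda\times\Z)$-covering of $Y\times S^1$ has all gradients zero. Indeed, for the F{\o}lner sets $\Phi_n\times\{1,\ldots,n\}$ the subcomplexes can be taken to be products with an interval, so their homology has dimension $O(|\Phi_n|)$.

Let $T$ have size $m$. Wedge $m$ spheres of dimension $i$ onto $Y\times S^1$. If $i=1$, send the new loops to the identity of $\Lambda\times\Z$. Attach $m$ cells of dimension $i+1$ along the linear combinations of translates of these spheres given by the columns of $T$. For $i=1$ this means products of conjugates of the new loops and their inverses. The chain complex of the covering acquires the direct summand $T\colon\Z[\Lambda\times\Z]^m\to\Z[\Lambda\times\Z]^m$ in degrees $i+1$ and $i$. By \eqref{eq-hg} the $i$-th gradient is now $m-\rk_\kk T$. If $i\ge2$, the fundamental group has not changed.
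\end{proof}

\subsection{Rational elements}

We use the rank ring of Elek and Szab\'o \cite{ES}. Fix a non-principal ultrafilter $\omega$. For $u=(u_n)\in\prod_n\operatorname{End}_\kk(\kk[\Phi_n])$ put $\rk_\kk u:=\lim_\omega\operatorname{rank}(u_n)/|\Phi_n|$, and let $\U_\kk$ be the quotient by the ideal of elements of rank zero. The rank extends to matrices over $\U_\kk$. It is subadditive, it is additive on block sums and on orthogonal idempotents, and the rank of a product is at most the rank of each factor. As a metric ultraproduct, $\U_\kk$ is complete for the metric $\rk_\kk(u-v)$. Compression is a unital ring homomorphism $\Z[\Lambda]\to\U_\kk$, and the two meanings of $\rk_\kk$ agree.

Let $\U:=\prod_\kk\U_\kk$, the product over all prime fields. Convergence in $\U$ means convergence in each factor. If $u^j\to0$, then the partial sums of $\sum_{j\ge0}u^j$ form a Cauchy sequence in each factor, and the sum is the inverse of $1-u$.

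An element of $\U$ is \emph{rational} if it has the form $uM^{-1}v$, where $u$ is a row, $v$ is a column and $M$ is a square matrix, all over $\Z[\Lambda]$, and $M$ is invertible over $\U$. Note that the same $u,M,v$ serve all fields. The next lemma is standard (compare \cite[Section 7.1]{Co}). Its proof is recalled in Section~\ref{sec-comp}.

\begin{lemma}\label{lem-rat}
The rational elements form a subring of $\U$ which contains the image of $\Z[\Lambda]$. If a rational element is invertible in $\U$, then its inverse is rational. For every rational $r$ there is a square matrix $T$ over $\Z[\Lambda]$ such that $\dim_{\kk[\Lambda]}\ker T=1-\rk_\kk r$ for all $\kk$.
\end{lemma}

\subsection{Dihedral lamps}\label{ssec-lamps}

Let $I$ be a countable set, and let $\mu$ be the uniform product measure on $X:=\{0,1\}^I$. Let $\Gamma$ be a countable amenable group of transformations of $X$, acting on the right. We assume that every element of $\Gamma$ permutes the coordinates and flips some of them (possibly infinitely many). We also assume that $\Gamma$ contains the flip of each single coordinate.

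Let $A:=\bigoplus_{i\in I}D_i$, where $D_i$ is the infinite dihedral group generated by involutions $a_{i,0}$ and $a_{i,1}$. Put $X_{i,\varepsilon}:=\{\xi\in X\colon\xi_i=\varepsilon\}$. The group $\Gamma$ acts on $A$ by the rule
$$
\gamma a_{i,\varepsilon}\gamma^{-1}=a_{i',\varepsilon'}
\quad\text{if}\quad
\{\xi\colon\xi\gamma\in X_{i,\varepsilon}\}=X_{i',\varepsilon'}.
$$
From now on $\Lambda:=\Gamma\ltimes A$.

\begin{lemma}\label{lem-fun}
For each $\kk$, the ring of measurable functions $X\to\kk$, taken modulo null sets, embeds unitally into $\U_\kk$ in such a way that
\begin{enumerate}[(i)]
\item $\rk_\kk F=\mu(F\neq0)$;
\item for $\gamma\in\Gamma$, the element $\gamma F\gamma^{-1}$ is the function $\xi\mapsto F(\xi\gamma)$;
\item each coordinate function $\xi_i$ defines a rational element of $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, and write $a=a_{i,0}$, $b=a_{i,1}$, $w=2+a+b$ and $w'=2-a-b$. Then
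$$
ww'=w'w=2-ab-ba=-ba\,(1-ab)^2 .
$$
Call this element $\zeta$. It commutes with $a$ and $b$. Since $ab$ has infinite order, its compressions are nilpotent. Hence $1-ab$ is invertible in $\U$, and so are $\zeta$ and $w$.

Put $e_{i,\varepsilon}:=(1+a_{i,\varepsilon})w^{-1}$. These two elements are rational and their sum is $1$. They are idempotents, because
$$
(1+a)w^{-1}(1+b)=\zeta^{-1}(1+a)\big((1-a)+(1-b)\big)(1+b)=0 .
$$
Idempotents with different $i$ commute, since the groups $D_i$ do. So $\one_{X_{i,\varepsilon}}\mapsto e_{i,\varepsilon}$ defines a homomorphism on the $\kk$-algebra of locally constant functions, and it satisfies (ii) and (iii).

For finite $J\subset I$, the $2^{|J|}$ products $\prod_{i\in J}e_{i,\varepsilon_i}$ are orthogonal idempotents with sum $1$. They are conjugate to each other by flips, so each has rank $2^{-|J|}$. This gives (i) for locally constant functions. Those are dense among the measurable functions for the metric $\mu(F\ne F')$. By completeness the homomorphism extends to an isometric embedding, and (ii) persists by continuity.
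\end{proof}

In particular, every measurable function $F\colon X\to\Z$ defines an element of $\U$. We call $F$ \emph{rational} if this element is rational, and we call a set rational if its indicator function is. Lemmas~\ref{lem-rat} and~\ref{lem-fun} give, for every rational function $F$, a square matrix $T$ over $\Z[\Lambda]$ with
\begin{equation}\label{eq-key}
\dim_{\kk[\Lambda]}\ker T=\mu\{\xi\colon F(\xi)=0\text{ in }\kk\}
\quad\text{for all }\kk .
\end{equation}

We will often use the following observation. Let $c\in\Gamma$ be the flip of the $i$-th coordinate, and let $r\in\U$ commute with $c$. Then
$$
r=\one_{X_{i,\varepsilon}}r+c\,(\one_{X_{i,\varepsilon}}r)\,c .
$$
So if $\one_{X_{i,\varepsilon}}r$ is rational, then $r$ is rational. We refer to this as \emph{removing the marker}.

\subsection{Moves and return times}

A \emph{move} is a measurable map $P\colon X\to\Gamma$ such that the transformation $\xi\mapsto\xi P:=\xi\cdot P(\xi)$ is a bijection modulo null sets. This transformation preserves $\mu$. Moves form a group under the product $(PQ)(\xi):=P(\xi)\,Q(\xi P)$.

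We also write $P$ for the element $\sum_{\gamma\in\Gamma}\one_{\{P=\gamma\}}\,\gamma$ of $\U$. The sum converges by Lemma~\ref{lem-fun}(i). By Lemma~\ref{lem-fun}(ii), the product of moves agrees with the product in $\U$, and $PFP^{-1}$ is the function $\xi\mapsto F(\xi P)$.

Given a move $P$ and a measurable set $B$, let $n(\xi)$ be the least $j\ge1$ with $\xi P^j\in B$. We call $B$ a \emph{base} for $P$ if $n$ is finite almost everywhere. In that case the first return map to $B$ is a bijection modulo null sets. So we get a move $P_B$ by putting $P_B(\xi):=P^{n(\xi)}(\xi)$ for $\xi\in B$, and $P_B(\xi):=1$ otherwise.

\begin{lemma}\label{lem-tower}
Let $P$ be a rational move and let $B$ be a rational base for $P$.
\begin{enumerate}[(i)]
\item The move $P_B$ is rational.
\item If $m$ and $h$ are rational functions, then so is
$$
\xi\mapsto\one_B(\xi)\sum_{j=0}^{n(\xi)-1}m(\xi)\,m(\xi P)\cdots m(\xi P^{j-1})\,h(\xi P^j).
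$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C:=1-\one_B$ and $m_j(\xi):=m(\xi)\cdots m(\xi P^{j-1})$. Then
$$
(mPC)^j=m_j\one_{\{n>j\}}P^j,
\qquad
(CP^{-1})^l=\one_{\{\xi,\,\xi P^{-1},\ldots,\,\xi P^{-l+1}\notin B\}}P^{-l}.
$$
The ranks of these elements are at most $\mu(n>j)$ and $\mu(n>l)$, which tend to zero. So $1-mPC$, $1-PC$ and $1-CP^{-1}$ have rational inverses, given by geometric series. Part (i) follows from
$$
P_B=C+\one_B(1-PC)^{-1}P\,\one_B .
$$
For (ii), expand the rational element
$$
\one_B(1-mPC)^{-1}\,h\,(1-CP^{-1})^{-1}\one_B .
$$
Its $(j,l)$-th term is $G_{j,l}P^{j-l}$, where $G_{j,l}(\xi)=m_j(\xi)h(\xi P^j)$ if
$$
\xi\in B,\quad n(\xi)>j,\quad \xi P^j,\ldots,\xi P^{j-l+1}\notin B,\quad \xi P^{j-l}\in B,
$$
and $G_{j,l}(\xi)=0$ otherwise. Given the first two conditions, the last two hold exactly when $l=j$. So the sum is the required function.
\end{proof}

\subsection{Tapes}

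A \emph{tape} is a factor $\{0,1\}^\Z$ of $X$. On a tape $x$ we have the shift $(xt)_j=x_{j+1}$ and the flip $c$ of $x_0$. They generate the lamplighter group $L$, and $c_j:=t^jct^{-j}$ flips $x_j$. We write $t_x,c_x$ when the tape has to be named. Put
$$
\nu(x):=\min\{j\ge0\colon x_j=1\},
$$
which is finite almost everywhere. The set $\{x_{-1}=1\}$ is a rational base for $t_x$, with return time $\nu(x)+1$.

Suppose that $t_x,c_x\in\Gamma$. The \emph{odometer} is the move $O(\xi):=c_0c_1\cdots c_{\nu(x)}$ on the tape $x$. It subtracts $1$ from the $2$-adic integer $\sum_{j\ge0}x_j2^j$. In particular, a point of $\{\nu(x)\ge b\}$ first returns to this set after $2^b$ steps.

\begin{lemma}\label{lem-odo}
The odometer is rational.
\end{lemma}

\begin{proof}
The set $B=\{x_{-1}=0\}$ is a rational base for both $ct$ and $t$. On $B$, the move $(ct)_B$ has the value $(ct)^{\nu+1}=c_0\cdots c_\nu\,t^{\nu+1}$, where $\nu=\nu(x)$. The tape $xO$ has zeros at $-1$ and $\nu$, and ones in between, so the value of $t_B$ there is $t^{\nu+1}$. Therefore $\one_BO=\one_B\,(ct)_B\,(t_B)^{-1}$, which is rational by Lemma~\ref{lem-tower}(i). Since $O$ commutes with $c_{-1}$, we can remove the marker.
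\end{proof}

\section{Computational tool}\label{sec-tool}

A \emph{code} is a set $\mathcal C$ of non-empty binary words, none of which is a prefix of another, such that $\sum_{w\in\mathcal C}2^{-|w|}=1$. We put
$$
\mu_n:=2^{-n}\,\#\{w\in\mathcal C\colon|w|=n\}.
$$
A \emph{table} is a function $f$ which assigns to each binary word $u$ of length $2^n$, $n\ge1$, an integer $f(u)$ with $0\le f(u)<2^{|u|}$. Codes and tables need not be computable.

\begin{theorem}\label{thm-tool}
For every code $\mathcal C$ and every table $f$ there are a finitely generated solvable group $\Lambda$ and a square matrix $T$ over $\Z[\Lambda]$ such that for all fields $\kk$
$$
\dim_{\kk[\Lambda]}\ker T=\sum_{n=1}^\infty\frac{\mu_n}{2^{n+2^n}}\cdot\#\big\{u\in\{0,1\}^{2^n}\colon f(u)=0\text{ in }\kk\big\}.
$$
\end{theorem}

We first define the group. Let $E$ be a further copy of the lamplighter group, with generators $s_0:=t$ and $s_1:=ct$. For a binary word $u=u_0\ldots u_{l-1}$ put
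$$
s_u:=s_{u_0}\cdots s_{u_{l-1}}=c_0^{u_0}\cdots c_{l-1}^{u_{l-1}}\,t^l\in E .
$$
Distinct words give distinct elements. We store the code and the table in two subsets of $E$:
\begin{align*}
\Sigma_1&:=\{s_u\colon\text{a proper prefix of $u$ belongs to }\mathcal C\},\\
\Sigma_2&:=\{s_us_0^j\colon |u|\in\{2,4,8,\ldots\},\ 0\le j<|u|,\ f_j(u)=1\},
\end{align*}
where $f(u)=\sum_jf_j(u)2^j$ is the binary expansion. If $|u|=2^n$ and $0\le j<2^n$, then the length of the word $u0^j$ lies in $[2^n,2^{n+1})$. Hence $s_us_0^j$ determines $u$ and $j$, and it belongs to $\Sigma_2$ if and only if $f_j(u)=1$.

Let $X$ consist of three \emph{control tapes} $x,y,z$ and one tape $d^g$ for each $g\in E$. An element $h\in E$ acts on $X$ by fixing the control tapes and putting $d^{hg}$ in the place of $d^g$. This is a right action. For $\Sigma\subset E$, let $t_\Sigma$ and $c_\Sigma$ apply $t$ and $c$, respectively, to all the tapes $d^g$ with $g\in\Sigma$. Let $\Gamma$ be generated by
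\begin{itemize}
\item the group $L^3$ of shifts and flips of the control tapes,
\item the group $E$, and
\item the elements $t_\Sigma$ and $c_\Sigma$ for $\Sigma=\{1\},\Sigma_1,\Sigma_2$.
\end{itemize}
Then $\Gamma$ is a finitely generated subgroup of $L^3\times(L^E\rtimes E)$, so it is solvable. It contains the flip of every coordinate, and it has four orbits on the set of coordinates. Therefore the group $\Lambda=\Gamma\ltimes A$ of Subsection~\ref{ssec-lamps} is finitely generated and solvable.

A function, a set or a move is \emph{controlled} if it depends only on $x,y,z$. For $\varphi\colon\{0,1\}^\Z\to\Z$ and $g\in E$ we put $\varphi^g(\xi):=\varphi(d^g)$. If $W$ is a controlled move with values in $E$, then $W$ commutes with controlled functions, and
\begin{equation}\label{eq-conj}
(W\varphi^gW^{-1})(\xi)=\varphi(d^{W(\xi)g}).
\end{equation}

Our first lemma records a word from a control tape as an element of $E$.

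\begin{lemma}\label{lem-record}
Let $P$ be a rational controlled move with values in $L^3$, and let $B$ be a rational controlled base for $P$. Let $e\colon X\to\{0,1\}$ be a rational controlled function. For $\xi\in B$ consider the word
$$
u(\xi):=e(\xi)\,e(\xi P)\ldots e(\xi P^{n(\xi)-1}).
$$
Then the move $W$ which equals $s_{u(\xi)}$ on $B$, and $1$ elsewhere, is rational.
\end{lemma}

\begin{proof}
The move $R:=(1-e)s_0+es_1$ is rational and does not change the control tapes. So $RP$ and $P$ have the same return times to $B$. Since $E$ commutes with $L^3$, we have $(RP)_B=WP_B$. Now apply Lemma~\ref{lem-tower}(i).
\end{proof}

The second lemma retrieves the information stored in $\Sigma_1$ and $\Sigma_2$.

\begin{lemma}\label{lem-lookup}
Let $m_g$, $g\in E$, be measurable controlled functions $X\to\Z$, such that at almost every point only finitely many of them are non-zero. Suppose that $\sum_gm_g\varphi^g$ is rational whenever $\varphi^1$ is rational. Then the function $\sum_{g\in\Sigma}m_g$ is rational, both for $\Sigma=\Sigma_1$ and for $\Sigma=\Sigma_2$.
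\end{lemma}

\begin{proof}
For $d\in\{0,1\}^\Z$ put
$$
\psi(d):=2^{\nu(d)+1}-1,\qquad\chi(d):=(1-d_0)\,\psi(dt).
$$
Apply Lemma~\ref{lem-tower}(ii) with $P=t_{\{1\}}$, $B=\{d^1_{-1}=1\}$, $m=2$ and $h=1$, and remove the marker. This shows that $\psi^1$ is rational. Hence so is $\chi^1$.

Considering the two values of $d_0$ separately, we find
$$
\psi(d)=1+2\chi(d),\qquad\psi(dt)=\chi(d)+\chi(dc).
$$
Therefore, almost everywhere,
\begin{equation}\label{eq-one}
\psi(d)-\psi(dt)+\chi(dc)-\chi(d)=1 .
\end{equation}
By assumption, $G:=\sum_gm_g\psi^g$ and $H:=\sum_gm_g\chi^g$ are rational. So
$$
G-t_\Sigma Gt_\Sigma^{-1}+c_\Sigma Hc_\Sigma^{-1}-H
$$
is rational. The elements $t_\Sigma$ and $c_\Sigma$ commute with every $m_g$. Thus the terms with $g\notin\Sigma$ cancel, while for $g\in\Sigma$ the four terms add up to $m_g$, by \eqref{eq-one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tool}]
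Almost every sequence $y_0y_1\ldots$ begins with exactly one word of $\mathcal C$. Let $b(y)$ be the length of this word, so that $\mu(b=n)=\mu_n$. Put
$$
B:=\{\xi\colon\nu(x)\ge b(y)\}.
$$

We first show that $B$ is rational. Apply Lemma~\ref{lem-record} to the move $t_xt_y$, the base $B_0:=\{x_{-1}=1\}$ and the function $e=y_0$. We obtain a rational move $W_0$ whose value on $B_0$ is $s_{y_0\ldots y_{\nu(x)}}$. Let $m_g$ be the indicator function of $B_0\cap\{W_0=g\}$. By \eqref{eq-conj},
$$
\sum_gm_g\varphi^g=\one_{B_0}W_0\varphi^1W_0^{-1},
$$
so Lemma~\ref{lem-lookup} applies. The word $y_0\ldots y_{\nu(x)}$ has a proper prefix in $\mathcal C$ exactly when $b(y)\le\nu(x)$. Hence $\sum_{g\in\Sigma_1}m_g=\one_{B_0}\one_B$ is rational, and we can remove the marker.

Next we read the table. The moves $Ot_z$ and $Os_0$ are rational by Lemma~\ref{lem-odo}. The set $B$ is a base for both, and on $B$ the return time is $\ell:=2^{b(y)}$. Put $u:=z_0\ldots z_{\ell-1}$. Lemma~\ref{lem-record}, applied to $Ot_z$, $B$ and $e=z_0$, gives a rational move $W$ whose value on $B$ is $s_u$.

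Suppose that $\varphi^1$ is rational. Lemma~\ref{lem-tower}(ii), with $P=Os_0$, $m=2$ and $h=\varphi^1$, shows that $\one_B\sum_{j<\ell}2^j\varphi(d^{s_0^j})$ is rational. Conjugating by $W$, we see that
$$
\one_B\sum_{j<\ell}2^j\varphi(d^{s_us_0^j})
$$
is rational. So Lemma~\ref{lem-lookup} applies to the functions $m_g:=\one_B\sum_{j<\ell}2^j\one_{\{s_us_0^j=g\}}$, and it shows that
$$
\sum_{g\in\Sigma_2}m_g=\one_B\sum_{j<\ell}2^jf_j(u)=\one_B\,f(u)
$$
is rational.

Finally, let $F:=1-\one_B+\one_Bf(u)$. The tapes $x,y,z$ are independent. So for a given word of length $2^n$, the set of $\xi\in B$ for which $u$ equals this word has measure $\mu_n\cdot2^{-n}\cdot2^{-2^n}$. The theorem follows by applying \eqref{eq-key} to $F$.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Proof of Theorem~\ref{thm-main}}

The implication (b)$\Rightarrow$(a) is clear.

Assume (a), and put $S_n:=S_0\Phi_n$. There is a constant $K\ge2$ such that $S_n$ has at most $K|\Phi_n|$ cells, and every column of its integral boundary matrices has Euclidean norm at most $K$. The torsion subgroup of $H_j(S_n;\Z)$ is the torsion subgroup of the cokernel of the $(j+1)$-st boundary matrix. Its order divides every minor of that matrix whose size equals the rank. By Hadamard's inequality, this order is at most $K^{K|\Phi_n|}$.

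Let $r_j(p)$ be the number of cyclic summands of the $p$-primary part of this torsion subgroup. Then $\sum_pr_j(p)\log p\le|\Phi_n|K\log K$. By the universal coefficient theorem,
$$
\dim H_i(S_n;\F_p)-\dim H_i(S_n;\Q)=r_i(p)+r_{i-1}(p).
$$
Divide by $|\Phi_n|$ and let $n\to\infty$. We get $\beta_p\ge\beta_0\ge0$, and every finite partial sum of \eqref{eq-sum} is at most $2K\log K$. This proves (c).

For the remaining implication we need to choose a code and a table. Let $V$ be the set consisting of $0$ and the primes. The following lemma is proved in Section~\ref{sec-comp}.

\begin{lemma}\label{lem-alloc}
Let $\tau_v$, $v\in V$, be non-negative real numbers with $\tau_0+\sum_p\tau_p\log_2p\le\frac1{32}$. There are a code and a table $f$ with values in $V\cup\{1\}$ such that for every $v\in V$
$$
\sum_{n=1}^\infty\frac{\mu_n}{2^{n+2^n}}\cdot\#\big\{u\in\{0,1\}^{2^n}\colon f(u)=v\big\}=\tau_v .
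$$
\end{lemma}

Now assume (c). For a sufficiently large integer $N$, the numbers $\tau_0:=\beta_0/N$ and $\tau_p:=(\beta_p-\beta_0)/N$ satisfy the hypothesis of the lemma. Among the elements of $V\cup\{1\}$, only $0$ vanishes in $\Q$, and only $0$ and $p$ vanish in $\F_p$. So Theorem~\ref{thm-tool} gives a finitely generated solvable group $\Lambda$ and a square matrix $T$ over $\Z[\Lambda]$ with
$$
\dim_{\Q[\Lambda]}\ker T=\tau_0=\frac{\beta_0}N,
\qquad
\dim_{\F_p[\Lambda]}\ker T=\tau_0+\tau_p=\frac{\beta_p}N .
$$
Proposition~\ref{prop-top}, applied to the block sum of $N$ copies of $T$, gives (b).\qed

\subsection{Proof of Theorem~\ref{thm-univ}}

Let $X$ consist of the three tapes $x,y,z$ only, and let $\Gamma=L^3$. Then $\Lambda=\Gamma\ltimes A$ is isomorphic to $(D\wr\Z)^3$. Here $D$ is the split extension of a lamp group $D_i$ by the involution which exchanges its two generators, so $D$ is again infinite dihedral.

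Apply Lemma~\ref{lem-tower}(ii) to the move $t_x$, the base $\{x_{-1}=1\}$ and $m=h=1$, and remove the marker. We find that $F_1:=\nu(x)+1$ is rational. It takes each value $n\ge1$ with probability $2^{-n}$. So it never vanishes in $\Q$, and it vanishes in $\F_p$ with probability $1/(2^p-1)$.

Next apply the lemma to the move $t_xt_y$, the base $\{y_{-1}=1\}$, $m=1-x_0$ and $h=y_0$. Only the term $j=\nu(y)$ contributes. After removing the marker, we find that $B:=\{\nu(x)\ge\nu(y)\}$ is rational.

The set $B$ is a base for $P:=Ot_z$, with return time $2^{\nu(y)}$ on $B$. Apply the lemma once more, with $m=1-z_0$ and $h=m\cdot P\one_BP^{-1}$. Now only the last term contributes, and we find that
$$
Z:=B\cap\{z_j=0\text{ for }0\le j<2^{\nu(y)}\}
$$
is rational. Its measure is $\sum_{n\ge0}2^{-n-1}\cdot2^{-n}\cdot2^{-2^n}=\kappa$. Put $F_2:=1-\one_Z$. Let $T$ be the block sum of the matrices which \eqref{eq-key} provides for $F_1$ and $F_2$. The kernel gradients of $T$ are the numbers in the theorem.

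It remains to embed $\Lambda$ into a finitely presented elementary amenable group. Let $H$ be Houghton's group of those permutations of $\Omega=\{1,2,3\}\times\mathbb N$ which are eventually translations on each of the three rays. It is finitely presented \cite{Br}, and it is an extension of a locally finite group by $\Z^2$. It acts $2$-transitively on $\Omega$, with point stabilizers isomorphic to $H$.

By a theorem of Cornulier \cite{dC}, a permutational wreath product of two finitely presented groups is finitely presented if the point stabilizers are finitely generated and there are finitely many orbits on pairs. So the elementary amenable group $D\wr_\Omega H$ is finitely presented. It contains $D\wr\Z$, because $H$ contains the shift along the union of two rays. We regard $T$ as a matrix over the group ring of $(D\wr_\Omega H)^3$, which does not change its kernel gradients, and apply Proposition~\ref{prop-top} with $i=2$.\qed

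\section{Elementary computations}\label{sec-comp}

\begin{proof}[Proof of Lemma~\ref{lem-rat}]
Taking $M=1$ shows that the elements of $\Z[\Lambda]$ are rational. For $r=uM^{-1}v$ and $r'=u'M'^{-1}v'$ we have
\begin{align*}
r+r'&=\begin{pmatrix}u&u'\end{pmatrix}
\begin{pmatrix}M&0\\0&M'\end{pmatrix}^{-1}
\begin{pmatrix}v\\v'\end{pmatrix},\\
rr'&=\begin{pmatrix}u&0\end{pmatrix}
\begin{pmatrix}M&-vu'\\0&M'\end{pmatrix}^{-1}
\begin{pmatrix}0\\v'\end{pmatrix}.
\end{align*}
So the rational elements form a subring. Over $\U$ we have the factorization
$$
T:=\begin{pmatrix}M&-v\\u&0\end{pmatrix}
=\begin{pmatrix}1&0\\uM^{-1}&1\end{pmatrix}
\begin{pmatrix}M&0\\0&r\end{pmatrix}
\begin{pmatrix}1&-M^{-1}v\\0&1\end{pmatrix}.
$$
Hence $\dim_{\kk[\Lambda]}\ker T=1-\rk_\kk r$. If $r$ is invertible, then so is $T$, and $r^{-1}$ is the lower right entry of $T^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-alloc}]
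Put $V_3:=\emptyset$, and for $n\ge4$ put
$$
V_n:=\{v\in V\colon v<2^{2^{n-1}}\},\qquad\delta_n:=\sum_{v\in V_n\smallsetminus V_{n-1}}\tau_v .
$$
If $n\ge5$ and $v\in V_n\smallsetminus V_{n-1}$, then $2^n\le4\log_2v$. Hence
$$
\sum_{n\ge4}2^n\delta_n\le16\Big(\tau_0+\sum_p\tau_p\log_2p\Big)\le\frac12 .
$$

For $n\ge4$, round the number $2^n\delta_n+2^{1-2^{n-2}}$ up to a multiple of $2^{-n}$, and for $n=1,2,3$ take zero. The sum of these numbers is at most $\frac12+\frac14+\frac18<1$. Expand the deficit in binary, and add its $n$-th term to the $n$-th number. We obtain non-negative numbers $\mu_n\in2^{-n}\Z$, $n\ge1$, with sum $1$, such that
\begin{equation}\label{eq-room}
\mu_n\ge2^n\delta_n+2^{1-2^{n-2}}\quad\text{for }n\ge4 .
\end{equation}
There is a code with $2^n\mu_n$ words of length $n$. Indeed, if we choose the words in order of increasing length, then at stage $n$ there are $2^n(1-\sum_{j<n}\mu_j)\ge2^n\mu_n$ words available.

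Put $q_n:=\mu_n2^{-n-2^n}$, which is positive for $n\ge4$. We define $f$ in stages, keeping track of remainders $\rho_v$, which initially equal $\tau_v$. At stage $n\ge4$, for each $v\in V_n$, we give the value $v$ to $\lfloor\rho_v/q_n\rfloor$ words of length $2^n$, and we subtract $\lfloor\rho_v/q_n\rfloor q_n$ from $\rho_v$. All other words, including those of lengths $2$, $4$ and $8$, receive the value $1$.

We must check that there are enough words. At the start of stage $n$, every $v\in V_{n-1}$ satisfies $\rho_v<q_{n-1}\le2^{1-n-2^{n-1}}$, and there are at most $2^{2^{n-2}}$ such $v$. So by \eqref{eq-room},
$$
\sum_{v\in V_n}\rho_v\le\delta_n+2^{-n}\cdot2^{1-2^{n-2}}\le2^{-n}\mu_n=2^{2^n}q_n .
$$
Thus at most $2^{2^n}$ words are needed. The values used at stage $n$ are smaller than $2^{2^n}$, so $f$ is a table.

Finally, a fixed $v$ lies in $V_n$ for all large $n$, and after stage $n$ it satisfies $0\le\rho_v<q_n$. Since $q_n\to0$, the amounts subtracted from $\rho_v$ add up to $\tau_v$.
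\end{proof}

\end{document}
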